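\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}

\def\EE{\mathbb E}
\def\RR{\mathbb R}
\def\eps{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\polylog}{\operatorname{polylog}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\title{A Short Analysis of Randomized Fictitious Play\\ Over Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a convex-concave function with $|F|\le\rho$ on a product of bounded convex sets $X\subseteq\RR^m$ and $Y\subseteq\RR^n$. Elbassioni, Makino, Mehlhorn and Ramezani (2013) proved that randomized fictitious play reaches an $\eps$-approximate saddle point of $F$ after $O^*(\frac{\rho^2(n+m)}{\eps^2}\ln R)$ samples from log-concave distributions, when both sets lie between balls of radii $1/R$ and $R$. We derive their theorem from two inequalities of a few lines each. Once the game is made skew-symmetric, exchanging two independent samples bounds the expected potential from above. Shrinking the strategy set towards a profitable deviation bounds the potential from below. The argument covers inexact sampling, gives an exponential tail bound, and shows that the number of iterations does not depend on $R$.
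\end{abstract}

\section{Introduction}

Consider a zero-sum game in which the minimizer picks $x$ from a bounded convex set $X\subseteq\RR^m$, the maximizer picks $y$ from a bounded convex set $Y\subseteq\RR^n$, and the former pays $F(x,y)$ to the latter. The function $F$ is continuous, convex in $x$ and concave in $y$. An \emph{oracle call} tests membership in $X$ or $Y$, or evaluates $F$. A pair $(x^*,y^*)\in X\times Y$ is \emph{$\eps$-optimal} if
\begin{equation}\label{opt}
F(x^*,\eta)-F(\xi,y^*)\le\eps\qquad\text{for all }\xi\in X,\ \eta\in Y.
\end{equation}

For matrix games, Grigoriadis and Khachiyan \cite{GK95} found such a pair by repeatedly sampling a reply to the average of the past play, with exponentially larger weight on better replies. Elbassioni, Makino, Mehlhorn and Ramezani \cite{EMMR13} carried the method over to the setting above. Their analysis takes five lemmas and a proposition. It expands a product of two potentials to second order, studies a dilated level set, tunes parameters in two cases according to the volume of $X\times Y$, and then repeats the expansion for inexact samples.

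In this paper we analyze the same algorithm by one upper and one lower bound on the potential, followed by Markov's inequality. The only outside result we use is a log-concave sampler. As in \cite{EMMR13}, it is needed only for counting oracle calls.

\section{Our Result}\label{result}

Put $N=n+m$. We keep the assumptions of \cite{EMMR13}, without normalizing the width $\rho$.\smallskip

(A1) Each of $X$ and $Y$ contains a known ball of radius $1/R$ and lies in the ball of radius $R$ about the origin. The sets need not be closed.

(A2) $|F|\le\rho$ on $X\times Y$.\smallskip

\noindent Every pair is $2\rho$-optimal, so we take $0<\eps<2\rho$. The algorithm and its analysis use a single parameter,
\[
\theta=\frac{\eps}{10\rho}<\frac15 .
\]
Logarithms inside $O(\cdot)$ are read as being at least $1$, and $O^*(\cdot)$ hides factors polylogarithmic in $N$ and $\rho/\eps$.

\begin{theorem}\label{main}
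Assume (A1) and (A2). Algorithm~\ref{alg}, which draws two approximate samples from log-concave distributions per iteration, has the following properties.
\begin{enumerate}
\item[(i)] After $t$ iterations, its pair is $\eps$-optimal with probability at least $1-\theta^{-N}e^{-\theta^2t}$.
\item[(ii)] The expected number of iterations until its pair is $\eps$-optimal is $O\bigl(\frac{\rho^2N}{\eps^2}\ln\frac{\rho}{\eps}\bigr)$.
\item[(iii)] It can be implemented so as to return an $\eps$-optimal pair with probability at least $\frac34$, using $O^*\bigl(\frac{\rho^2N^6}{\eps^2}+N^6\ln R\bigr)$ oracle calls.
\end{enumerate}
\end{theorem}

Theorem~1 of \cite{EMMR13} is proved there for $\rho=1$. It gives $O(\frac{N}{\eps^2}\ln\frac R\eps)$ iterations and $O^*(\frac{N^6}{\eps^2}\ln R)$ oracle calls, and a run of that length succeeds with probability at least $\frac12$. General widths are then handled by substituting $\eps/\rho$ for $\eps$. Since $R\ge1$, Theorem~\ref{main} implies the resulting bounds for every $\rho$. In neither paper does the algorithm test its pair for optimality.

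The statement printed in \cite{EMMR13} makes the substitution only outside the logarithms. This matters only when $\rho$ is superpolynomial in the other parameters, and in that range we do not claim the printed form. The proof in \cite{EMMR13} does not give it either, and the example in Section~\ref{iterations} shows that the algorithm needs the factor $\ln\frac\rho\eps$.

\section{Relation to Previous Work}

\noindent{\bf Randomized fictitious play.}~The algorithm and the potential are those of \cite{EMMR13}, which builds on \cite{GK95}. The convexity step that opens Lemma~\ref{upper} and the use of Markov's inequality also come from there.

\medskip
\noindent{\bf Symmetric games.}~The function $G$ below is von Neumann's symmetrization of the game \cite{BN50}, also known as the Nikaid\^o--Isoda function \cite{NI55}. Grigoriadis and Khachiyan already worked with skew-symmetric matrices, for which the linear term in the expansion of the potential vanishes. We apply skew-symmetry to the whole exponential, by the symmetrization familiar from proofs of Hoeffding's lemma.

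\medskip
\noindent{\bf Shrinking a convex set.}~Bounding an integral from below by a small copy of the domain placed at a good point is a device of Blum and Kalai \cite{BK99}; see also \cite{HAK07}. It takes the place of Lemmas 2--4 of \cite{EMMR13}, where a related dilation is applied to a level set.

\medskip
\noindent{\bf Regret bounds.}~The other route we know to a result of this kind is the scheme of Freund and Schapire \cite{FS99}, run with exponential weights on a continuum \cite{NR13,BKTB16}. For matrix games with inexact sampling, see \cite{BGJST23}. This route needs a regret bound for each player, whose proof already contains an upper and a lower estimate of a potential. It must then pass from the distributions to the sampled points, and from the two regrets to \eqref{opt}. Our proof needs neither of these further steps. Moreover, exponential weights uses the sum of the payoffs against all past samples. For nonlinear $F$ this is a different algorithm, in which one value of the density at time $t$ costs $t$ evaluations of $F$ instead of one.

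\medskip
\noindent{\bf Sampling and cutting planes.}~Faster samplers \cite{KV25} and cutting-plane methods \cite{LSV18,JLSW20} have appeared since 2013. We do not use them, and we do not claim that the oracle bound in Theorem~\ref{main} is the best available.

\section{The Algorithm}

The state after $t$ iterations is a pair $z(t)=(x(t),y(t))$. It determines two log-concave probability densities, on $X$ and on $Y$ respectively:
\begin{equation}\label{dens}
p_t(\xi)\propto\exp\Bigl(-\frac{\theta t}{2\rho}F(\xi,y(t))\Bigr),\qquad
q_t(\eta)\propto\exp\Bigl(\frac{\theta t}{2\rho}F(x(t),\eta)\Bigr).
\end{equation}
A sample has \emph{error $\delta$} if, conditionally on the past, its law is within total variation distance $\delta$ of the target. Algorithm~\ref{alg}, including its tolerance for errors, is the algorithm of \cite{EMMR13} applied to $F/\rho$ with accuracy parameter $\theta$.

\begin{algorithm}[ht]
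\caption{Randomized fictitious play with inexact samples}\label{alg}
\begin{algorithmic}[1]
\STATE let $z(0)$ be any point of $X\times Y$
\FOR{$t=0,1,2,\ldots$}
\STATE draw $\xi$ from $p_t$ and $\eta$ from $q_t$, independently, each with error $\theta/4$
\STATE $w:=(\xi,\eta)$;\quad $z(t+1):=\bigl(t\,z(t)+w\bigr)/(t+1)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Analysis}

Let $Z=X\times Y$. For $z=(x,y)$ and $u=(\xi,\eta)$ in $Z$, set
\[
G(z,u)=\frac{F(x,\eta)-F(\xi,y)}{2\rho}.
\]
Then $G$ is convex in $z$ and concave in $u$, and
\[
|G|\le1,\qquad G(u,z)=-G(z,u).
\]
By \eqref{opt}, $z$ is $\eps$-optimal exactly when $G(z,v)\le5\theta$ for all $v\in Z$. Writing $du$ for the uniform \emph{probability} measure on $Z$, define the potential
\[
\Phi(t)=\int_Z e^{\theta t\,G(z(t),u)}\,du .
\]
Thus $\Phi(0)=1$, and the product of the two distributions in \eqref{dens} is
\[
\pi_t(du)=\Phi(t)^{-1}e^{\theta t\,G(z(t),u)}\,du .
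\]

\subsection{Bounding the potential from above}

\begin{lemma}\label{upper}
For all $t\ge0$ we have $\EE[\Phi(t)]\le e^{2\theta^2t}$.
\end{lemma}

\begin{proof}
Condition on the first $t$ iterations, and let $w$ be the next sample. By convexity, $(t+1)G(z(t+1),u)\le t\,G(z(t),u)+G(w,u)$ for all $u$. Hence
\[
\Phi(t+1)\le\Phi(t)\,h(w),\qquad\text{where}\quad h(w)=\EE_{u\sim\pi_t}\,e^{\theta G(w,u)} .
\]
If $w$ and $u$ are independent with the same law $\pi_t$, then exchanging them preserves their joint law and reverses the sign of $G(w,u)$. Therefore
\[
\EE_{w\sim\pi_t}\,h(w)=\EE_{w,u\sim\pi_t}\cosh\bigl(\theta G(w,u)\bigr)\le\cosh\theta .
\]
The actual law of $w$ is within distance $\theta/2$ of $\pi_t$, and $h$ takes values in $[e^{-\theta},e^{\theta}]$, an interval of length $2\sinh\theta$. So the actual mean of $h(w)$ is at most
\[
\cosh\theta+\theta\sinh\theta\le(1+\theta^2)\cosh\theta\le e^{2\theta^2}.
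\]
Induction on $t$ completes the proof.
\end{proof}

\subsection{Bounding the number of iterations}\label{iterations}

\begin{lemma}\label{lower}
If $z(t)$ is not $\eps$-optimal, then $\Phi(t)\ge\theta^Ne^{3\theta^2t}$.
\end{lemma}

\begin{proof}
Put $g=G(z(t),\cdot)$ and choose $v\in Z$ with $g(v)>5\theta$. Since $g$ is concave and $|g|\le1$, every $u\in Z$ satisfies
\[
g\bigl((1-\theta)v+\theta u\bigr)\ge g(v)-\theta\bigl(g(v)-g(u)\bigr)>3\theta .
\]
So the integrand of $\Phi(t)$ is at least $e^{3\theta^2t}$ on $(1-\theta)v+\theta Z$, a subset of $Z$ of measure $\theta^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
By the two lemmas and Markov's inequality,
\[
\Pr[z(t)\text{ is not $\eps$-optimal}]\le\frac{e^{2\theta^2t}}{\theta^Ne^{3\theta^2t}}=\theta^{-N}e^{-\theta^2t},
\]
which is (i). Let $\tau$ be the first $t$ for which $z(t)$ is $\eps$-optimal, and let $t_0=\lceil\theta^{-2}N\ln(1/\theta)\rceil$. By (i), $\Pr[\tau>t_0+j]\le e^{-\theta^2j}$ for $j\ge0$. Summing gives $\EE[\tau]\le t_0+1+\theta^{-2}$, which is (ii).
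\end{proof}

\noindent{\bf Example.}~Take $X=Y=[0,1]$, $F(x,y)=\rho(x-y)$ and exact samples. The least $\eps$ for which $(x,y)$ is $\eps$-optimal is $\rho(x+y)$. Both samples at time $s$ have density proportional to $e^{-\theta s\xi/2}$ on $[0,1]$, and hence mean $\Theta(1/(1+\theta s))$. So the expectation of $\rho(x(t)+y(t))$ is $\Theta\bigl(\rho\ln(1+\theta t)/(\theta t)\bigr)$. As $\theta\to0$, this stays above $\eps=10\rho\theta$ for $\Omega(\theta^{-2}\ln\frac1\theta)$ iterations, although $N$ and $R$ are constant.

\subsection{Counting oracle calls}

Like \cite{EMMR13}, we use the sampler of Lov\'asz and Vempala as a black box, with the cost of its preprocessing included. See also \cite[Section~5]{BLNR15} for an account of the annealing and rounding steps.

\begin{fact}[\cite{LV06,LV07}]\label{sampler}
Let $K\subseteq\RR^d$ be a convex set with a membership oracle, lying between two known concentric balls whose radii have ratio $\kappa$. Let $V:K\to[-B,B]$, where $B\ge1$, be a convex function with an evaluation oracle, and let $0<\delta<\frac12$. Then a point of $K$ can be drawn from the density proportional to $e^{-V}$, with error $\delta$, using $O(d^5\polylog(d\kappa B/\delta))$ oracle calls.
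\end{fact}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Return $z(T)$ for $T=t_0+\lceil3\theta^{-2}\rceil$. By (i), this fails with probability at most $e^{-3}<\frac1{20}$. Each exponent in \eqref{dens} costs one evaluation of $F$ and has absolute value at most $\theta T$. So by Fact~\ref{sampler} the $2T$ samples take
\[
O\bigl(\theta^{-2}N^6\polylog(N\kappa/\theta)\bigr)
\]
oracle calls, where $\kappa\le2R^2$.

In the accounting of \cite{EMMR13}, which does not charge for the dependence of the sampler on $\kappa$, we are done. To charge for it as well, first apply Proposition~\ref{round} of the appendix to $X$ and to $Y$, and run the sampler in the new coordinates. This costs $O^*(N^6\ln R)$ calls and makes $\kappa=O(N^3)$, except with probability $\frac15$. The total probability of failure is below $\frac14$.
\end{proof}

\section{Conclusion}

Skew-symmetry limits the expected potential to $e^{2\theta^2t}$, while a pair that is not $\eps$-optimal has potential at least $\theta^Ne^{3\theta^2t}$. Comparing the two proves convergence. The geometry of the strategy sets enters only through the factor $\theta^N$, so the radii in (A1) affect the cost of sampling but not the number of iterations.

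\begin{thebibliography}{BGJST23}

\bibitem[BGJST23]{BGJST23} A.~Bouland, Y.~Getachew, Y.~Jin, A.~Sidford and K.~Tian. Quantum speedups for zero-sum games via improved dynamic Gibbs sampling. arXiv:2301.03763, 2023.

\bibitem[BK99]{BK99} A.~Blum and A.~Kalai. Universal portfolios with and without transaction costs. \emph{Machine Learning}, 35:193--205, 1999.

\bibitem[BKTB16]{BKTB16} M.~Balandat, W.~Krichene, C.~Tomlin and A.~Bayen. Minimizing regret on reflexive Banach spaces and learning Nash equilibria in continuous zero-sum games. arXiv:1606.01261, 2016.

\bibitem[BLNR15]{BLNR15} A.~Belloni, T.~Liang, H.~Narayanan and A.~Rakhlin. Escaping the local minima via simulated annealing: optimization of approximately convex functions. In \emph{COLT}, 2015. arXiv:1501.07242.

\bibitem[BN50]{BN50} G.~W.~Brown and J.~von Neumann. Solutions of games by differential equations. In \emph{Contributions to the Theory of Games I}, pages 73--79. Princeton University Press, 1950.

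\bibitem[EMMR13]{EMMR13} K.~Elbassioni, K.~Makino, K.~Mehlhorn and F.~Ramezani. On randomized fictitious play for approximating saddle points over convex sets. arXiv:1301.5290, 2013.

\bibitem[FS99]{FS99} Y.~Freund and R.~E.~Schapire. Adaptive game playing using multiplicative weights. \emph{Games and Economic Behavior}, 29:79--103, 1999.

\bibitem[GK95]{GK95} M.~D.~Grigoriadis and L.~G.~Khachiyan. A sublinear-time randomized approximation algorithm for matrix games. \emph{Operations Research Letters}, 18:53--58, 1995.

\bibitem[HAK07]{HAK07} E.~Hazan, A.~Agarwal and S.~Kale. Logarithmic regret algorithms for online convex optimization. \emph{Machine Learning}, 69:169--192, 2007.

\bibitem[JLSW20]{JLSW20} H.~Jiang, Y.~T.~Lee, Z.~Song and S.~C.~Wong. An improved cutting plane method for convex optimization, convex-concave games and its applications. In \emph{STOC}, 2020. arXiv:2004.04250.

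\bibitem[KV25]{KV25} Y.~Kook and S.~Vempala. Sampling and integration of logconcave functions by algorithmic diffusion. In \emph{STOC}, 2025. arXiv:2411.13462.

\bibitem[L83]{L83} H.~W.~Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Mathematics of Operations Research}, 8:538--548, 1983.

\bibitem[LSV18]{LSV18} Y.~T.~Lee, A.~Sidford and S.~Vempala. Efficient convex optimization with membership oracles. In \emph{COLT}, 2018. arXiv:1706.07357.

\bibitem[LV06]{LV06} L.~Lov\'asz and S.~Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. In \emph{FOCS}, pages 57--68, 2006.

\bibitem[LV07]{LV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures and Algorithms}, 30:307--358, 2007.

\bibitem[NI55]{NI55} H.~Nikaid\^o and K.~Isoda. Note on non-cooperative convex games. \emph{Pacific Journal of Mathematics}, 5:807--815, 1955.

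\bibitem[NR13]{NR13} H.~Narayanan and A.~Rakhlin. Efficient sampling from time-varying log-concave distributions. arXiv:1309.5977, 2013.

\end{thebibliography}

\appendix

\section{The Dependence of the Sampler on $R$}

This step has no counterpart in \cite{EMMR13} and plays no part in the convergence proof. Its only purpose is to keep higher powers of $\ln R$ out of the oracle count. It is a randomized form of Lenstra's rounding by a growing simplex \cite{L83}.

\begin{proposition}\label{round}
Let $K\subseteq\RR^d$ be a convex set as in (A1). With $O^*(d^6\ln R)$ oracle calls one can find affine coordinates, and two concentric balls in them with radii in ratio $O(d^3)$, such that $K$ lies between the balls with probability at least $\frac9{10}$.
\end{proposition}

\begin{proof}
We maintain a simplex $S\subseteq K$, starting with a regular one inscribed in the known inner ball. Let $b_0,\ldots,b_d$ be the barycentric coordinates of $S$, and let $Q_L=\{x:\max_i|b_i(x)|\le L\}$. In coordinates that make $S$ regular with center $0$ and circumradius $1$, the set $K'=K\cap Q_{10d}$ lies between the balls of radii $1/d$ and $10d(d+1)$ about $0$. Call $S$ \emph{good} if $K'=K$. It suffices to find a good simplex.

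In each round, draw a uniform point $x$ of $K'$ with error $\frac1{12}$. By Fact~\ref{sampler} this takes $O^*(d^5)$ calls. If $|b_i(x)|>2$ for some $i$, replace the $i$th vertex of $S$ by $x$, which multiplies $\vol(S)$ by $|b_i(x)|$. The first simplex contains a ball of radius $1/(dR)$, so there are at most $D=\lceil d\log_2(2dR^2)\rceil$ replacements.

If $S$ is not good, then by convexity there are $v\in K'$ and $i$ with $|b_i(v)|=10d$. Let $A=K\cap Q_2$. The set $(1-\frac1{2d})A+\frac1{2d}v$ lies in $K'$ and has volume at least $\frac12\vol(A)$. It is disjoint from $A$, because $|b_i|\ge3$ on it. Hence $\vol(A)\le\frac23\vol(K')$, and the round makes a replacement with probability at least $\frac13-\frac1{12}=\frac14$.

So in expectation at most $4D$ rounds begin with a simplex that is not good. Run $40D$ rounds, and return the simplex held at the start of a uniformly chosen one.
\end{proof}

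\end{document}
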